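# A short proof of the burden formula for valued fields in the Denef–Pas language

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinclair proved that if a henselian valued field eliminates field quantifiers in the Denef–Pas language, then its burden is the sum of the burdens of its value group and its residue field. We give a short proof, valid in every characteristic. Beyond the definitions, the only valuation theory it uses is that a valuation extends to the algebraic closure.

## 1. Introduction

The Denef–Pas language $\mathcal L_{\rm Pas}$ has three sorts: a field $K$, its value group $\Gamma$ (with $\infty$ adjoined), and its residue field $k$. They are linked by the valuation $v:K\to\Gamma$ and an angular component $\mathrm{ac}:K\to k$. The sort $K$ carries the ring language. The sorts $\Gamma$ and $k$ carry arbitrary expansions $\mathcal L_{\rm VG}$ and $\mathcal L_{\rm RF}$ of the languages of ordered groups and of rings. For a complete theory $T$, let $T_{\rm VG}$ and $T_{\rm RF}$ be the theories induced on $\Gamma$ and $k$.

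**Theorem.** *Let $T$ be a complete $\mathcal L_{\rm Pas}$-theory of valued fields that eliminates field quantifiers, and let $\kappa$ be a cardinal. Then $K$ has an inp-pattern of depth $\kappa$ if and only if $\kappa=\lambda+\mu$, where $\Gamma$ has an inp-pattern of depth $\lambda$ and $k$ has one of depth $\mu$. Consequently*
$$\operatorname{bdn}(T)=\operatorname{bdn}(T_{\rm VG})+\operatorname{bdn}(T_{\rm RF}).$$

In particular, $T$ is NTP$_2$, strong, or of finite burden exactly when both $T_{\rm VG}$ and $T_{\rm RF}$ are.

### Previous work

Chernikov [2] proved these transfer statements for henselian fields of equicharacteristic zero, with a bound on the burden that comes from Ramsey's theorem. Chernikov and Simon [3] showed that such a field is inp-minimal if and only if its leading term structure $\mathrm{RV}$ is. Touchard [8] extended their method to prove $\operatorname{bdn}(K)=\operatorname{bdn}(\mathrm{RV})$ for henselian fields of equicharacteristic zero, algebraically closed valued fields, and algebraically maximal Kaplansky fields.

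The formula in the Theorem, for all henselian $T$ that eliminate field quantifiers, is due to Sinclair [7, Theorem 4.7]. His is the only proof I know in that generality. It has two main stages.

1. Every definable subset of $K$ is described by linear terms $v(x-c)$ and $\mathrm{ac}(x-c)$. In equicharacteristic zero this follows from work of Pas [6] or Flenner [5]. In general, Sinclair extends Delon's classification of 1-types into immediate, residual and valuational types, using Kaplansky's theory of pseudo-convergent sequences [7, §3].
2. The centres $c$ are removed from an inp-pattern by three successive reductions, with twelve cases in all [7, Propositions 4.4–4.6]. This uses a classification of the indiscernible sequences in a valued field.

The arguments of [2, 3, 8] likewise begin with a description by linear terms and then analyse the sequences of centres.

### What is new

The contribution of this paper is the proof, which replaces each stage by a short elementary argument.

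* **The first stage is unnecessary.** The sets of an inp-pattern may be shrunk, provided one point on each path survives. So we only need centres that work for a prescribed small set of points, and by compactness for a finite set. There we simply take the points of the set nearest to the roots of the relevant polynomials (Lemma 1).
* **One centre serves all rows at once.** It is found from the ultrametric inequality and the fact that an indiscernible sequence in a linear order is monotone (Lemma 2).

The proof uses no cell decomposition, no classification of types or of indiscernible sequences, and no pseudo-convergent sequences. It does not use henselianity either. I do not claim that this yields new examples, since elimination of field quantifiers implies henselianity in some cases [9].

Several ideas are borrowed. That a centre from one row cannot lie in a set from another row, and that an extra term of a sequence of centres can serve as a new centre, both appear in [3] and in [7, Propositions 4.5 and 4.6]. The final splitting of the rows between $\Gamma$ and $k$, and the lower bound, follow [7]. The balls $B(a,c)$ below are the balls "next to $c$" of Hensel minimality [4].

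## 2. Conventions

We work in a monster model $(K,\Gamma,k)$ of $T$. "Small" means smaller than its degree of saturation.

**Patterns** [1]. An *inp-pattern of depth $\kappa$* in a sort $S$ is an array of definable sets
$$X_{\alpha,i}=\varphi_\alpha(S,b_{\alpha,i})\qquad(\alpha<\kappa,\ i<\omega)$$
with two properties:

* for each $\alpha$ there is $m_\alpha<\omega$ such that any $m_\alpha$ entries of row $\alpha$ have empty intersection;
* for each *path* $\eta:\kappa\to\omega$, the set $\bigcap_\alpha X_{\alpha,\eta(\alpha)}$ is nonempty.

The burden of $S$ is the supremum of the depths of such patterns, and $\operatorname{bdn}(T)$ is the supremum over the sorts. Patterns pull back along the surjections $v$ and $\mathrm{ac}$, so $\operatorname{bdn}(T)=\operatorname{bdn}(K)$.

The rows of parameters are *mutually indiscernible* if each is indiscernible over the others. We use two standard facts, true in every theory (see [2, §§1–2]).

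* **(P1)** If an inp-pattern exists, then there is one with the same formulas and mutually indiscernible rows of parameters. Its rows may be indexed by $\mathbb Z$. This is Ramsey's theorem and compactness.
* **(P2)** An array with mutually indiscernible rows of parameters is an inp-pattern as soon as each row has empty intersection and column $0$ has nonempty intersection. This is indiscernibility and compactness.

**Formulas.** Elimination of field quantifiers says that every formula, in tuples of variables $x,\xi,\zeta$ from $K,\Gamma,k$, is equivalent to a finite disjunction of formulas
$$\chi\big(\xi,\,v(f(x))\big)\ \wedge\ \rho\big(\zeta,\,\mathrm{ac}(f(x))\big).\tag{1}$$
Here $\chi$ is an $\mathcal L_{\rm VG}$-formula, $\rho$ is an $\mathcal L_{\rm RF}$-formula, and $f$ is a tuple of polynomials over $\mathbb Z$. Indeed, a field equation $g=0$ can be written $v(g)=\infty$, and such disjunctions are closed under Boolean operations and under quantification over $\Gamma$ and $k$.

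**Balls.** The map $\mathrm{ac}$ is multiplicative, sends $0$ to $0$, and agrees with the residue map on units. Put
$$\mathrm{rv}(x)=(v(x),\mathrm{ac}(x))\in\Gamma\times k.$$
Multiplying by units shows that every pair $(\gamma,r)$ with $\gamma\ne\infty$ and $r\neq0$ is a value of $\mathrm{rv}$. For $x,y\neq0$, we have $\mathrm{rv}(x)=\mathrm{rv}(y)$ if and only if $x/y$ is a *$1$-unit*, meaning that $v(x/y-1)>0$. For $a,c\in K$ let
$$B(a,c)=\{x\in K:\mathrm{rv}(x-c)=\mathrm{rv}(a-c)\}=\{a\}\cup\{x\in K: v(x-a)>v(a-c)\}.$$
For fixed $c$ these balls partition $K$. For fixed $a$ they shrink as $c$ approaches $a$:
$$v(a-c')\ge v(a-c)\ \Longrightarrow\ B(a,c')\subseteq B(a,c).\tag{2}$$

## 3. The proof

**Lemma 1.** *For every formula $\varphi(x,y)$, with $x$ a single field variable, there is $n\geq1$ with the following property. For every $b$ and every small $A\subseteq\varphi(K,b)$, there are $c_1,\dots,c_n\in K$ such that each $a\in A$ satisfies $B(a,c_j)\subseteq\varphi(K,b)$ for some $j$.*

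*Proof.* By (1), whether $\varphi(x,b)$ holds depends only on the values $\mathrm{rv}(f(x))$, for $f$ in a finite set $F$ of nonzero polynomials over $K$. We may assume that $F$ contains the polynomial $x$. The number and degrees of these polynomials are bounded in terms of $\varphi$. So their roots in $K^{\rm alg}$ can be listed, allowing repetitions, as $r_1,\dots,r_n$, with $n$ depending only on $\varphi$. Extend $v$ to $K^{\rm alg}$.

The condition on $(c_1,\dots,c_n)$ is a partial type over $A$ and $b$, with one formula for each $a\in A$. By saturation we may therefore assume that $A$ is finite and nonempty. Let $c_j$ be a point of $A$ nearest to $r_j$, that is, one maximizing $v(c_j-r_j)$.

Given $a\in A$, let $r_j$ be a root nearest to $a$. Then for every root $r$,
$$v(a-c_j)\ \ge\ \min\{v(a-r_j),\,v(c_j-r_j)\}\ =\ v(a-r_j)\ \ge\ v(a-r).$$
Let $x\in B(a,c_j)$ with $x\ne a$. For every root $r$ we get $v(x-a)>v(a-r)$, so $a\neq r$ and $(x-r)/(a-r)$ is a $1$-unit. For each $f\in F$, the quotient $f(x)/f(a)$ is a product of such factors, so it is a $1$-unit of $K$. Thus $\mathrm{rv}(f(x))=\mathrm{rv}(f(a))$ for all $f\in F$. Since $\varphi(a,b)$ holds, so does $\varphi(x,b)$. ∎

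**Lemma 2.** *Suppose that $K$ has an inp-pattern of depth $\kappa\ge2$. Then there are $a,c\in K$ and an inp-pattern $(X_{\alpha,i})$ of depth $\kappa$ in $K$, with rows of parameters mutually indiscernible over $c$, such that $B(a,c)\subseteq X_{\alpha,0}$ for all $\alpha$.*

*Proof.* *A centre for each row.* Let $(\varphi_\alpha(K,b_{\alpha,i}))$ be the given pattern. Choose a point in the intersection along each path, and let $A$ be the small set of chosen points. Let $n_\alpha$ be the number that Lemma 1 gives for $\varphi_\alpha$, and let $\psi_\alpha(x;y,z_1,\dots,z_{n_\alpha})$ be the formula
$$\bigvee_{j\le n_\alpha}\ B(x,z_j)\subseteq\varphi_\alpha(K,y).$$
By Lemma 1, each $\varphi_\alpha(K,b_{\alpha,i})$ has a subset, defined by an instance of $\psi_\alpha$, that contains the same points of $A$. These subsets again form an inp-pattern. By (P1) there is an inp-pattern
$$X_{\alpha,i}=\psi_\alpha(K;d_{\alpha,i})\qquad(\alpha<\kappa,\ i\in\mathbb Z)$$
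whose rows $(d_{\alpha,i})_{i\in\mathbb Z}$ are mutually indiscernible.

Fix $a\in\bigcap_\alpha X_{\alpha,0}$. Every instance of $\psi_\alpha$ defines a union of balls of the form $B(x,z_j)$. Hence some coordinate $c_{\alpha,0}$ of $d_{\alpha,0}$ satisfies
$$B(a,c_{\alpha,0})\subseteq X_{\alpha,0}.\tag{3}$$
Write $c_{\alpha,i}$ for the same coordinate of $d_{\alpha,i}$.

*A common centre.* Let $\alpha\ne\beta$. Row $\beta$ is indiscernible over $c_{\alpha,0}$ and has empty intersection, so $c_{\alpha,0}\notin X_{\beta,0}$. By (3), $c_{\alpha,0}\notin B(a,c_{\beta,0})$, and therefore $v(a-c_{\alpha,0})\le v(a-c_{\beta,0})$. By symmetry,
$$\gamma:=v(a-c_{\alpha,0})$$
does not depend on $\alpha$.

The sequence $\big(v(c_{0,i}-c_{1,0})\big)_{i\in\mathbb Z}$ is indiscernible, hence monotone. Reversing row $0$ if necessary, we may assume that it is non-increasing. Put $c=c_{0,-1}$. Then
$$v(c-c_{1,0})\ \ge\ v(c_{0,0}-c_{1,0})\ \ge\ \gamma .$$
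Since $v(a-c_{1,0})=\gamma$, it follows that $v(a-c)\ge\gamma$. By (2) and (3), $B(a,c)\subseteq X_{\alpha,0}$ for every $\alpha$. Finally, discard the columns $i<0$. The remaining rows are mutually indiscernible over $c$. ∎

**Proof of the Theorem.** *From $K$ to $\Gamma$ and $k$.* Suppose that $K$ has an inp-pattern of depth $\kappa$. The case $\kappa=0$ is trivial. If $\kappa=1$, then $K$ is infinite. So $\Gamma$ or $k$ is infinite, and distinct singletons in that sort form a pattern of depth $1$.

For $\kappa\ge2$, take $a$, $c$ and $(X_{\alpha,i})$ from Lemma 2, with parameters $d_{\alpha,i}$, and put
$$Y_{\alpha,i}=\{\mathrm{rv}(x-c): x\in K,\ B(x,c)\subseteq X_{\alpha,i}\}\ \subseteq\ \Gamma\times k .$$
Then $\mathrm{rv}(a-c)\in Y_{\alpha,0}$ for all $\alpha$. Also $\bigcap_iY_{\alpha,i}=\emptyset$, because $\mathrm{rv}(x-c)\in Y_{\alpha,i}$ implies $x\in X_{\alpha,i}$.

The set $Y_{\alpha,i}$ is defined from $(d_{\alpha,i},c)$ by a formula that depends only on $\alpha$. Write this formula as a disjunction of formulas (1), and choose a disjunct that $\mathrm{rv}(a-c)$ satisfies when $i=0$. This disjunct defines rectangles
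$$G_{\alpha,i}\times R_{\alpha,i}\subseteq Y_{\alpha,i}\qquad(i<\omega),$$
with $v(a-c)\in G_{\alpha,0}$ and $\mathrm{ac}(a-c)\in R_{\alpha,0}$. For fixed $\alpha$, the $G_{\alpha,i}$ are instances of one $\mathcal L_{\rm VG}$-formula and the $R_{\alpha,i}$ are instances of one $\mathcal L_{\rm RF}$-formula. Their parameters are values of fixed terms at $(d_{\alpha,i},c)$, so they form mutually indiscernible rows.

For each $\alpha$, the product $\bigcap_iG_{\alpha,i}\times\bigcap_iR_{\alpha,i}$ lies in $\bigcap_iY_{\alpha,i}=\emptyset$, so one of its factors is empty. Let $I$ be the set of $\alpha$ for which the first factor is empty. By (P2), the rows $(G_{\alpha,i})_i$ with $\alpha\in I$ form an inp-pattern in $\Gamma$, and the rows $(R_{\alpha,i})_i$ with $\alpha\notin I$ form one in $k$. Their depths add up to $\kappa$.

*From $\Gamma$ and $k$ to $K$.* Take inp-patterns of depth $\lambda$ in $\Gamma$ and of depth $\mu$ in $k$. A point lies in only finitely many entries of each row. After deleting finitely many entries from each row, we may therefore assume that no set of the first pattern contains $\infty$ and no set of the second contains $0$.

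Pull the first pattern back along $v$ and the second along $\mathrm{ac}$, and take all the rows together. Each row remains $m$-inconsistent for some $m$. Every path has nonempty intersection, because every pair $(\gamma,r)$ with $\gamma\neq\infty$ and $r\ne0$ is a value of $\mathrm{rv}$. So $K$ has an inp-pattern of depth $\lambda+\mu$.

The formula for $\operatorname{bdn}(T)$ follows by taking suprema. ∎

## 4. Two remarks

**Adler's refinement.** Sinclair's formula also holds when burden records whether an infinite supremum is attained, with values $\kappa_-$ as in [1] and with infinite sums read as maxima. The Theorem gives this version too. The possible depths in $\Gamma$ and in $k$ form two initial segments of the cardinals. If the larger segment contains all finite cardinals, it is closed under addition, so it is exactly the class of possible depths in $K$. Otherwise both suprema are finite and attained.

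**Without an angular component.** Let $\mathrm{rv}$ instead be the natural map from $K$ to $\mathrm{RV}=K^\times/(1+\mathfrak m)\cup\{0\}$, where $\mathfrak m$ is the maximal ideal. Allow any additional structure on $\mathrm{RV}$, and assume that $(K,\mathrm{RV})$ eliminates field quantifiers. Then (1) is replaced by $\theta(\xi,\mathrm{rv}(f(x)))$, with $\theta$ a formula of the sort $\mathrm{RV}$.

Lemmas 1 and 2 hold with the same proofs, and the sets $Y_{\alpha,i}$ form an inp-pattern in $\mathrm{RV}$ by (P2). Depth $1$ is handled as before, and patterns in $\mathrm{RV}$ pull back to $K$. Hence $\operatorname{bdn}(K)=\operatorname{bdn}(\mathrm{RV})$. So the reductions to $\mathrm{RV}$ from [3] and [8] quoted in the introduction also follow from elimination of field quantifiers alone.
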